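\documentclass[12pt]{iopart}
\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Sets of Periods in Discontinuous Maps]{Sets of Periods at Border
Collision Bifurcations in $n$-Dimensional Piecewise Linear
Discontinuous Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we ask which periods can coexist in the $n$-dimensional
piecewise linear discontinuous normal form. Dutta, Routroy, Banerjee
and Alam obtained the conditions of existence for periods 1 and 2. We
write down the conditions for every period, and then prove two
realization theorems. First, every non-empty finite set of positive
integers is the exact set of periods on an open set of
parameters. Second, there are a dimension $n_0$ and an integer $N$
such that every subset of $\{N,N+1,\dots\}$ is the exact set of periods
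of an $n_0$-dimensional normal form, with one orbit of each of these
periods. In both cases the two pieces are contractions, so all the
orbits are stable. Any bounded sequence of orbit counts can also be
prescribed at large periods, in a dimension that must grow with the
bound. A five-dimensional map is worked out as an illustration.
\end{abstract}

\maketitle

\section{Introduction}

Sampled models of switching systems, such as power converters and
relay controllers, are maps whose functional form changes across a
border in the state space \cite{BV}. When a fixed point reaches the
border, a {\em border collision bifurcation} takes place
\cite{NY,Sreview}, and a basic problem is to say which periodic orbits
come out of it. For continuous maps in $n$ dimensions, Feigin treated
periods 1 and 2 \cite{feigin}, and Simpson completed that
classification \cite{Stwo}.

Many switching systems give maps with a jump at the border. For these,
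Dutta, Routroy, Banerjee and Alam \cite{DRBA} introduced an
$n$-dimensional normal form with two bifurcation parameters. They
determined when its period-1 and period-2 orbits exist, and left the
higher periods as an open problem. That problem has two parts. One is
to test a single orbit with a given itinerary. This is linear algebra,
carried out for continuous maps by Simpson and Meiss \cite{SM}. The
other is to find which periods can be present together while all other
periods are absent. This requires control of all itineraries at once.

Much is known in one dimension \cite{JB,GAK}, and there are partial
results in two \cite{RAB}. When the pieces are contracting, the known
theorems mostly restrict the periodic orbits. A quasi-contraction with
two pieces has at most two of them \cite{GT}, and an injective
piecewise contraction of $k$ intervals has at most $k$ \cite{NP}. In
higher dimensions, typical members of broad classes of piecewise
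contractions have finitely many \cite{JL,GP}. Exceptional piecewise
contractions can have infinite attractors and positive entropy
\cite{KR,CGMU}. The continuous normal form can have infinitely many
stable orbits, with periods in an arithmetic progression, which
accumulate on a homoclinic orbit of a saddle \cite{Sinf}. For threshold
automata with memory, which are special cases of the discontinuous
normal form, long cycles have been constructed \cite{CTT} and all the
periods of particular families have been found \cite{EN}. We know of no
earlier result that realizes an arbitrarily prescribed set of periods
with two affine pieces and one flat border.

In the present paper we obtain such results. Section~\ref{sec:cond}
extends the conditions of \cite{DRBA} to every period. In
Section~\ref{sec:fin} we show that every non-empty finite set is
robustly a set of periods. In Section~\ref{sec:inf} we prove the main
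result: in one fixed dimension, {\em every} set of sufficiently large
integers is a set of periods, even with arbitrarily strong
contraction. For instance, there is a contracting normal form with
exactly one orbit of each large prime period and no other periodic
orbit.

Finally, we illustrate the results with two five-dimensional maps that
have the same conditions for periods 1 and 2 but different sets of
periods.

\section{The Normal Form and its Scalar Version}

The normal form of \cite{DRBA} is
\begin{equation}
{\bf X}^{(k+1)}=\left\{\begin{array}{ll}
{\bf A}_1{\bf X}^{(k)}+{\bf C}\mu_1, & \mbox{if}\;\; x_k<0,\\
{\bf A}_2{\bf X}^{(k)}+{\bf C}\mu_2, & \mbox{if}\;\; x_k>0,
\end{array}\right.\label{nf}
\end{equation}
where $x_k$ is the first component of ${\bf X}^{(k)}\in\mathbb{R}^n$
and ${\bf C}\in\mathbb{R}^n$. The matrices agree outside the first
column, so ${\bf A}_2={\bf A}_1+{\bf g}{\bf e}_1^T$ for some vector
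${\bf g}$.

Periodic orbits are required to avoid the border $x=0$, and the period
of an orbit always means its least period. We write $\nu_p$ for the
number of period-$p$ orbits, and call $\{p:\nu_p>0\}$ the {\em set of
periods}. Multiplying $(\mu_1,\mu_2)$ by $t>0$ multiplies all orbits by
$t$. Hence every periodic orbit shrinks to the origin as $t\to0$, and
they are all created in one border collision.

We call the map {\em contracting with rate} $\kappa<1$ if $\|{\bf
A}_1\|,\|{\bf A}_2\|\le\kappa$ in a common operator norm. Every
periodic orbit is then asymptotically stable.

Our constructions use the scalar recursion
\begin{equation}
x_k=\theta+\sum_{j=1}^n(h_j+g_jx_{k-j})\,s_{k-j},\qquad
s_k=[x_k>0],\label{rec}
\end{equation}
where $[\,\cdot\,]$ is 1 if the enclosed statement is true and 0
otherwise.

\begin{lemma}\label{lem:rec}
Suppose $\sum h_j\neq0$. Let ${\bf S}$ have ones on the superdiagonal
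and zeros elsewhere, and put
\begin{eqnarray*}
{\bf A}_1={\bf S},\qquad {\bf g}=(g_1,\dots,g_n)^T,\qquad
{\bf C}=(h_1,\dots,h_n)^T,\\
\mu_1=\theta/{\textstyle\sum h_j},\qquad \mu_2=\mu_1+1.
\end{eqnarray*}
The periodic orbits of (\ref{nf}) correspond one to one, with the same
periods, to the nowhere zero periodic solutions of (\ref{rec}) taken up
to a shift of time. If $0<\kappa<1$ and $\sum|g_j|\le\kappa^n$, the map
is contracting with rate $\kappa$.
\end{lemma}

\noindent{\em Proof.} In components, (\ref{nf}) reads
\[
X_i^{(k+1)}=X_{i+1}^{(k)}+g_ix_ks_k+h_i(\mu_1+s_k),\qquad X_{n+1}=0.
\]
Solving from $i=n$ down to $i=1$ expresses ${\bf X}^{(k)}$ through
$x_{k-1},\dots,x_{k-n}$, and the expression for $i=1$ is
(\ref{rec}). This gives the correspondence in both directions. In the
norm $\sum\kappa^{-i}|X_i|$, both matrices multiply the norm of ${\bf
e}_i$ by $\kappa$ for $i\ge2$. They multiply that of ${\bf e}_1$ by at
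most $\sum\kappa^{1-j}|g_j|\le\kappa$. \hfill$\Box$

\section{Conditions for the Existence of Period-$p$ Orbits}\label{sec:cond}

This section is the discontinuous counterpart of the determinant
conditions of \cite{SM}. Define
\[
\chi_i(\lambda)=|\lambda{\bf I}-{\bf A}_i|,\qquad
{\bf r}(\lambda)={\bf e}_1^T{\rm adj}(\lambda{\bf I}-{\bf A}_i),\qquad
q(\lambda)={\bf r}(\lambda){\bf C}.
\]
The row ${\bf r}$ consists of the cofactors of the first column, so it
is the same for $i=1$ and $i=2$. This fact was used in \cite{DRBA} at
$\lambda=\pm1$.

Consider an itinerary $i_0\cdots i_{p-1}$ with $i_k\in\{1,2\}$, which
is not a repetition of a shorter word. An orbit with this itinerary
solves
\begin{equation}
{\bf X}^{(k+1)}-{\bf A}_{i_k}{\bf X}^{(k)}={\bf C}\mu_{i_k},\qquad
k\in\mathbb{Z}/p\mathbb{Z}.\label{cyc}
\end{equation}
Let $\zeta^p=1$. Multiplying by $\zeta^{-k}{\bf r}(\zeta)$, summing
over $k$, and using ${\bf r}(\zeta)(\zeta{\bf I}-{\bf
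A}_i)=\chi_i(\zeta){\bf e}_1^T$, we get
\[
\sum_k\zeta^{-k}\chi_{i_k}(\zeta)x_k=q(\zeta)\sum_k\zeta^{-k}\mu_{i_k}.
\]
Let ${\bf Z}$ be the $p\times p$ cyclic shift, $({\bf Z}{\bf
x})_k=x_{k+1}$. Let ${\bf D}_i$ be diagonal with entries $[i_k=i]$, and
let ${\bf 1}=(1,\dots,1)^T$. The last equations are the discrete
Fourier transform of
\begin{equation}
\fl {\bf M}{\bf x}=q({\bf Z})(\mu_1{\bf D}_1+\mu_2{\bf D}_2){\bf 1},\qquad
{\bf M}=\chi_1({\bf Z}){\bf D}_1+\chi_2({\bf Z}){\bf D}_2.\label{red}
\end{equation}

The determinant of the $np\times np$ system (\ref{cyc}) equals $|{\bf
M}|$. To see this, suppose first that $\chi_1({\bf Z})$ is
invertible. The matrix of (\ref{cyc}) is ${\bf Z}\otimes{\bf I}-{\bf
I}\otimes{\bf A}_1-{\bf D}_2\otimes{\bf g}{\bf e}_1^T$, and
${\bf e}_1^T(\zeta{\bf I}-{\bf A}_1)^{-1}{\bf
g}=1-\chi_2(\zeta)/\chi_1(\zeta)$. By the matrix determinant lemma its
determinant is
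\[
|\chi_1({\bf Z})|\;|{\bf I}-{\bf D}_2+\chi_1({\bf Z})^{-1}
\chi_2({\bf Z}){\bf D}_2|=|{\bf M}|.
\]
The general case follows by continuity.

Let $U_{k,i}$ be the determinant obtained from $|{\bf M}|$ by replacing
column $k$ with $q({\bf Z}){\bf D}_i{\bf 1}$. Cramer's rule now gives
the following.

\begin{proposition}\label{prop:cond}
Suppose $|{\bf M}|\neq0$, as is always the case for a contracting
map. A period-$p$ orbit with itinerary $i_0\cdots i_{p-1}$ exists if
and only if
\begin{equation}
(-1)^{i_k}\,\frac{U_{k,1}\mu_1+U_{k,2}\mu_2}{|{\bf M}|}>0,\qquad
k=0,\dots,p-1,\label{cond}
\end{equation}
and it is then unique.
\end{proposition}

The region of existence is thus an open convex cone in the
$(\mu_1,\mu_2)$ plane, possibly empty. It depends only on the values of
$\chi_1$, $\chi_2$ and $q$ at the $p$th roots of unity. The cases
$p=1,2$ are those treated in \cite{DRBA}.

\section{Finite Sets of Periods}\label{sec:fin}

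\begin{theorem}\label{thm:fin}
Let $P$ be a non-empty finite set of positive integers, and let $n$ be
their least common multiple. There is a non-empty open set of
parameters $({\bf A}_1,{\bf g},{\bf C},\mu_1,\mu_2)$ in dimension $n$
for which (\ref{nf}) is contracting, its set of periods is exactly $P$,
and every orbit that avoids the border converges to a periodic orbit.
\end{theorem}

In particular, for every $H$, all $2^H$ patterns of presence and
absence of the periods $1,\dots,H$ occur robustly. (For the empty
pattern take $P=\{H+1\}$.)

\subsection{Choice of the parameters}

Cycles of a threshold recursion are known to be related to the Fourier
modes of its weights \cite{SK}. We give these modes very different
strengths. Let $\bar p=\max P$, and assign to each divisor $d$ of $n$
the {\em rank}
\[
\rho(d)=d\;\;(d<\bar p),\qquad \rho(d)=\bar p\;\;(d>\bar p),\qquad
\rho(\bar p)=\bar p+1.
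\]
An element of $P$ does not share its rank with any other divisor. Let
$B$ be large. For an $n$th root of unity $\zeta$ of order $d$ put
\[
\eta(\zeta)=\left\{\begin{array}{ll}
B^{\rho(d)}, & d\in P,\;\;\zeta=\exp(\pm2\pi{\rm i}/d),\\
0, & d\in P,\;\;\mbox{other }\zeta,\\
-B^{\rho(d)}, & d\notin P,
\end{array}\right.
\]
and let $h_j=n^{-1}\sum_\zeta\eta(\zeta)\zeta^j$. These numbers are
real, and they are even and $n$-periodic in $j$. Also $h_n>0$ for large
$B$, since $\bar p$ has the highest rank. Choose $\theta\in(0,1)$ so
that none of the $2^n$ numbers $\theta\pm h_1\pm\cdots\pm h_n$
vanishes. Take
\[
\fl {\bf A}_1={\bf A}_2={\bf S},\qquad {\bf C}=(h_1,\dots,h_n)^T,\qquad
\mu_1=\frac{\theta}{\eta(1)}-1,\qquad \mu_2=\frac{\theta}{\eta(1)}+1.
\]
Since $h_1+\cdots+h_n=\eta(1)$, after $n$ steps every orbit satisfies
\begin{equation}
x_k=\theta+\sum_{j=1}^nh_j\sigma_{k-j},\qquad
\sigma_k={\rm sgn}\,x_k.\label{thr}
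\end{equation}

\subsection{Proof that all periods divide $n$}\label{sec:energy}

We use the energy method for symmetric weights of Cosnard {\it et al}
\cite{CMGS}. Regard $\sigma_{k-n},\dots,\sigma_{k-1}$ as a function on
$\mathbb{Z}/n\mathbb{Z}$, and let
\[
E=\frac12\sum_{a\neq b}h_{a-b}\sigma_a\sigma_b+\theta\sum_a\sigma_a.
\]
One step replaces $\sigma_{k-n}$ by $\sigma_k$. If they differ, $E$
changes by
\[
2\sigma_k(x_k-h_n\sigma_{k-n})=2|x_k|+2h_n>0.
\]
Since $E$ takes finitely many values, eventually
$\sigma_k=\sigma_{k-n}$ for all $k$.

For an $n$-periodic sequence write
$\hat\sigma(\zeta)=n^{-1}\sum_{k=0}^{n-1}\sigma_k\zeta^{-k}$. Then
(\ref{thr}) becomes
\begin{equation}
x_k=\theta+\sum_\zeta\eta(\zeta)\hat\sigma(\zeta)\zeta^k.\label{four}
\end{equation}
We call an $n$-periodic sequence of signs {\em admissible} if
$\sigma_kx_k>0$ for all $k$. It remains to find the periods of the
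admissible sequences.

\subsection{Proof of the existence of the periods in $P$}

Let $p\in P$ and $a=\lceil p/2\rceil$. Put $\sigma_k=1$ for
$k\equiv0,\dots,a-1$ modulo $p$, and $\sigma_k=-1$ otherwise. Only
orders dividing $p$ appear in (\ref{four}), and among them $p$ has the
highest rank. Hence, for a constant $c_p>0$,
\[
x_k=B^{\rho(p)}\left(c_p\cos\frac{2\pi(k-(a-1)/2)}{p}+O(B^{-1})\right).
\]
Modulo $p$, the sites with $\sigma_k=1$ are within $(a-1)/2<p/4$ of the
point $(a-1)/2$. The others are at least $(a+1)/2>p/4$ away from it. So
the cosine has the sign of $\sigma_k$, and $\sigma$ is admissible for
large $B$. Its period is $p$.

\subsection{Proof of the absence of other periods}

There are only finitely many $n$-periodic sequences of signs. It
therefore suffices to consider one which is admissible for arbitrarily
large $B$.

Say that the order $d$ is {\em present} if $\hat\sigma(\zeta)\neq0$ for
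some $\zeta$ of order $d$. The same then holds for all $\zeta$ of order
$d$, because the $\sigma_k$ are rational and cyclotomic polynomials are
irreducible. Let $p$ be a present order of highest rank. From
\[
0<\frac1n\sum_k\sigma_kx_k=\theta\hat\sigma(1)+
\sum_\zeta\eta(\zeta)|\hat\sigma(\zeta)|^2
\]
we see that $p\in P$. Thus $x_k=B^{\rho(p)}(f_k+O(B^{-1}))$, where
$f_k$ is the sum of $\hat\sigma(\zeta)\zeta^k$ over the one or two
roots $\zeta=\exp(\pm2\pi{\rm i}/p)$. It follows that $\sigma_k={\rm
sgn}\,f_k$ outside the zero set $\mathcal Z$ of $f$.

We claim that $\sigma_{k+p}=\sigma_k$ for all $k$. Suppose not. Then
$\mathcal Z$ is not empty, so $p\ge3$. As $f$ is a non-zero sinusoid,
$\mathcal Z$ is one residue class modulo $p'$, where $p'=p$ for odd $p$
and $p'=p/2$ for even $p$. Let $y_k=\sigma_k[k\in\mathcal Z]$. Since
$\sigma-y={\rm sgn}\,f$ is $p$-periodic,
\begin{equation}
\hat y(\zeta)=\hat\sigma(\zeta)\qquad\mbox{whenever}\;\;\zeta^p\neq1.
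\label{ysig}
\end{equation}

By assumption there is $\zeta_0$ with $\zeta_0^p\neq1$ and
$\hat\sigma(\zeta_0)\neq0$. As $y$ is supported on one class modulo
$p'$, the modulus $|\hat y(\zeta)|$ is the same at all solutions of
$\zeta^{p'}=\zeta_0^{p'}$. All of them have $\zeta^p\neq1$, so
$\hat\sigma$ vanishes at none of them. Let $e$ be the order of
$\zeta_0^{p'}$. Every unit modulo $e$ lifts to a unit modulo $ep'$, so
one of these solutions has order $ep'$. Now $\zeta_0^p\neq1$ gives
$e\ge2$ for odd $p$ and $e\ge3$ for even $p$. Hence an order greater
than $p$ is present. There are two cases.

\begin{description}
\item{\bf Case 1:} $p<\bar p$. Every order greater than $p$ has higher
rank than $p$, which contradicts the choice of $p$.

\item{\bf Case 2:} $p=\bar p$. Since $y_kf_k=0$ for all $k$, equations
(\ref{four}) and (\ref{ysig}) give
\[
0<\frac1n\sum_ky_kx_k=-B^{\bar p}\sum_{{\rm ord}\,\zeta>\bar p}
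|\hat\sigma(\zeta)|^2+O(B^{\bar p-1}),
\]
which is impossible for large $B$.
\end{description}

This proves the claim. Since the order $p$ is present, the period of
$\sigma$ is exactly $p$, and it belongs to $P$.

\subsection{Proof of robustness}

Fix $B$ and $\theta$, and perturb all the parameters slightly. The
matrices remain contractions in a common norm, so every orbit
eventually stays in a fixed ball. There, $n$ iterations give
(\ref{thr}) up to a uniformly small error. The right-hand side of
(\ref{thr}) takes finitely many values, all non-zero. So the signs
eventually obey the unperturbed rule, and they become an admissible
$n$-periodic sequence.

Conversely, by contraction, each admissible sequence gives a unique
solution of (\ref{cyc}), which has the same period. This solution has
the correct signs by continuity, and it attracts every orbit that
follows the sequence. This completes the proof of
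Theorem~\ref{thm:fin}.

\section{Infinite Sets of Periods in a Fixed Dimension}\label{sec:inf}

\begin{theorem}\label{thm:inf}
For every integer $c\ge1$ there are integers $n_0$ and $N$ with the
following property. Let $\nu_1^*,\nu_2^*,\dots$ be any sequence in
$\{0,1,\dots,c\}$ with $\nu_p^*=0$ for $p<N$, and let $0<\kappa<1$.
Then some $n_0$-dimensional map (\ref{nf}), contracting with rate
$\kappa$, has exactly $\nu_p^*$ orbits of period $p$ for every $p\ge1$.
\end{theorem}

With $c=1$, every subset of $\{N,N+1,\dots\}$ is a set of periods in
the same dimension $n_0$.

The proof has two parts. We first show that (\ref{rec}) can imitate a
network of many switching elements without acquiring any extra periodic
solution. We then design a network with the required periodic
behavior. Two ideas are borrowed. Storing an infinite sequence in the
digits of a real weight is due to Siegelmann and Sontag \cite{SS}.
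Letting ratios of coordinates expand while the coordinates themselves
contract is the mechanism of \cite{KR}.

\subsection{Networks}

Fix $m\ge5$ and $K\ge1$. A {\em network} has cells $i=4,\dots,m$, real
coefficients $b_i,\alpha_{ij},\beta_{ij}$, and a table
$\phi(1),\dots,\phi(K)$. We put $\phi(J)=0$ for $J>K$. The indices
$1,2,3$ are reserved for a clock.

In each {\em round} $t\in\mathbb{Z}$ the cells receive values $y_i(t)$,
in increasing order of $i$. A cell is {\em active} if its value is
positive. A round is {\em long} if cell $m$ is active in it. Let $J_t$
be the least $J\ge1$ such that round $t-J$ is long, or $\infty$ if
there is none. A {\em run} is a solution of
\begin{equation}
\fl y_i(t)=b_i+[i=4]\,\phi(J_t)+\sum_{j\neq i}
\left(\alpha_{ij}+\beta_{ij}y_j(t_{ij})\right)[y_j(t_{ij})>0],
\label{net}
\end{equation}
where $t_{ij}=t$ for $j<i$ and $t_{ij}=t-1$ for $j>i$. There is one
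exception to (\ref{net}): if $J_t\le K$, cell $m$ is {\em blocked} and
$y_m(t)=-1$. Long rounds are therefore more than $K$ rounds apart.

\begin{proposition}\label{prop:emb}
Let $W=10^m$, $T=4W$, $n=KT+W$ and $0<\kappa<1$. There is $\gamma_0>0$
such that the following holds for every network with
$|b_i|,|\alpha_{ij}|,|\phi(J)|\le10$ and $|\beta_{ij}|\le\gamma_0$.
There is a recursion (\ref{rec}), with $\sum h_j\neq0$ and
$\sum|g_j|\le\kappa^n$, whose periodic solutions correspond one to one
to the periodic runs, both taken up to a shift of time. A run of period
$\ell$ with $r$ long rounds per period gives a solution of period
$T\ell+r$. If the run has no zero value, neither has the solution.
\end{proposition}

It will be essential that $T$ does not depend on the size $K$ of the
table.

\subsection{Proof of Proposition~\ref{prop:emb}}

Put $a_i=10^i$ for $1\le i\le m$, and let
\[
\mathcal D=\{a_i-a_j:1\le i,j\le m\},\qquad
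\mathcal D'=(T+\mathcal D)\cup(T+1+\mathcal D).
\]
We need three arithmetic facts.
\begin{description}
\item{(D1)} The elements of $\mathcal D$ are multiples of 10 of modulus
less than $W$. The least positive one is $a_2-a_1$. A non-zero element
determines the pair $(i,j)$.
\item{(D2)} If $v>a_2$ and $v-a_1,\,v-a_2\in\mathcal D$, then $v$ is one
of the $a_i$.
\item{(D3)} If $v-a_1,\,v-a_2,\,v-a_3\in\mathcal D$, then $v$ is one of
the $a_i$.
\end{description}
A sum of at most three of the $a_i$ determines its terms, and (D1)
follows. Now suppose that $v$ is none of the $a_i$ and that
$v=a_1+a_i-a_j=a_e+a_k-a_l$ with $e\in\{2,3\}$. Then $l\neq e$, and
$\{1,i,l\}=\{e,k,j\}$ as multisets. So $i=e$ and $v=a_1+a_e-a_j$. For
$e=2$ this gives $v\le a_2$, proving (D2). If
$v=a_1+a_2-a_j=a_1+a_3-a_{j'}$, then $j=2$ and $v=a_1$. This
contradiction proves (D3).

\medskip\noindent{\bf The coefficients.} We call the index of $h$ and
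$g$ in (\ref{rec}) the {\em lag}. Let $\theta=1$ and $B_l=20(4n)^l$.
Below, $i$ and $j$ are cells, $\delta\in\{0,1\}$ and $1\le J\le K$.
Coefficients that are not listed are zero.
\begin{description}
\item{Layer 0:} $h=b_i-1$ at lag $a_i-a_1$.\\
$(h,g)=(\alpha_{ij},\beta_{ij})$ at lag $a_i-a_j$ if $j<i$, and at the
lags $T+\delta+a_i-a_j$ if $j>i$.\\
$h=\phi(J)-\phi(J+1)$ at the lags $JT+1+a_4-a_1$.
\item{Layer 1:} $h=-B_1$ at the lags $JT+1+a_m-a_1$.
\item{Layer 2:} $h=B_2$ at the lags $T+\delta+a_1-a_2$, and $h=-2B_2$ at
lag $T+a_1-a_m$.
\item{Layer 3:} $h=-B_3$ at all lags in $[T-W,T)$ outside $\mathcal D'$.
\item{Layer 4:} $h=B_4$ at the lags $a_2-a_1$ and $a_3-a_1$.
\item{Layer 5:} $h=-B_5$ at all lags in $[1,T-W)$ outside $\mathcal D$.
\end{description}
By (D1), a number has at most one expression as a multiple of $T$, plus
0 or 1, plus an element of $\mathcal D$. So no lag is assigned
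twice. Layer 5 makes $\sum h_j$ negative.

Choose $\gamma_0$ with
$n\gamma_0\le\min\{\kappa^n,(2+2nB_5)^{-1}\}$. For any prescribed
periodic sequence $s_k\in\{0,1\}$, the first equation of (\ref{rec}) is
then a contraction on bounded sequences. Its unique bounded solution is
periodic and satisfies $|x_k|\le2+2nB_5$. So the terms containing $g$
add up to at most 1 in modulus. Since $2+2nB_{l-1}<B_l$, we have the
following {\em sign rule}: if the highest layer contributing to $x_k$
is $l\ge1$, and its contributions do not cancel, then $x_k$ has the
sign of their sum.

Now consider any periodic solution of (\ref{rec}), and call $k$ an {\em
event} if $s_k=1$.

\medskip\noindent{\bf Step 1: starts exist.} Call an event a {\em
start} if no event precedes it by less than $T-W$. There are events,
because $\theta>0$. By layer 5, two events less than $T-W=3W$ apart are
less than $W$ apart. If there were no start, we could go back from
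event to event in steps smaller than $W$. We would then find two events
at a distance in $[W,2W)$, which is impossible.

\medskip\noindent{\bf Step 2: a start is followed by a frame.} Write a
start as $\tau+a_1$, and take the times $k=\tau+v$, $a_1<v<T+a_1$, in
increasing order. Events before the start contribute nothing from
layers 4 and 5.
\begin{itemize}
\item If $v<a_2$, then $v-a_1\notin\mathcal D$, and $x_k<0$ by layer 5.
\item If $v=a_2$, layer 4 contributes and layer 5 does not, so $x_k>0$.
\item If $a_2<v<T-W+a_1$ and $v$ is none of the $a_i$, then $x_k<0$ by
(D2) and layer 5.
\item If $v=a_3$, again layer 4 contributes and layer 5 does not, so
$x_k>0$.
\item If $v\ge T-W+a_1$, then inductively all earlier events are at lags
greater than $W$, so layer 4 does not contribute. The lags $v-a_1$,
$v-a_2$, $v-a_3$ lie in $(W,T)$ and are congruent modulo 10. If all
three were in $\mathcal D'$, then (D3) would give $v=T+\delta+a_i\ge
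T+a_1$, which is false. So one of them belongs to layer 3 or 5, and
$x_k<0$.
\end{itemize}
The events in this range are therefore the three {\em clock} events
$\tau+a_1,\tau+a_2,\tau+a_3$, together with some of the times
$\tau+a_i$, $i\ge4$. We call them a {\em frame}.

\medskip\noindent{\bf Step 3: frames have length $T$ or $T+1$.} At the
times $\tau+T+\delta+a_1$ the events of the frame have lags in
$\mathcal D'$, and older events have lags of at least $2T-W$. None of
them contributes above layer 2. For $\delta=0$, layer 2 gives $B_2$ if
$\tau+a_m$ is not an event, and $-B_2$ if it is. In the latter case it
gives $B_2$ for $\delta=1$. The resulting event is again a start.

By periodicity, all events thus lie in frames with starts $\tau_t+a_1$,
$t\in\mathbb{Z}$, where
\begin{equation}
\tau_{t+1}=\tau_t+T+s_{\tau_t+a_m}.\label{frames}
\end{equation}
Call frame $t$ long if $\tau_t+a_m$ is an event, and define $J_t$ as
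for rounds.

\medskip\noindent{\bf Step 4: frames are rounds.} Consider a time
$\tau_t+a_i$ with $i\ge4$. Events of frame $t$ have lags $a_i-a_j$,
those of frame $t-1$ have lags $T+\delta+a_i-a_j$, and older events
have lags above $2T-W$. By (D1), only layers 0 and 1 contribute.

If $J_t\le K$, the start of frame $t-J_t$ precedes $\tau_t+a_m$ by
exactly $J_tT+1+a_m-a_1$. Layer 1 then makes $x_{\tau_t+a_m}$
negative. This is the blocking rule, and it shows that long frames are
more than $K$ frames apart.

Consequently, for $0\le J\le K$, the lag from $\tau_{t-J}+a_j$ to
$\tau_t+a_i$ is
\[
JT+[J\ge J_t]+a_i-a_j,
\]
and for $J>K$ it exceeds $n$. We compare this with the list of
coefficients. The start of frame $t$, together with $\theta$, gives
$b_i$. Each cell $j\neq i$ gives its term in (\ref{net}). For $i=4$ the
earlier starts give
\[
\sum_{J_t\le J\le K}\left(\phi(J)-\phi(J+1)\right)=\phi(J_t).
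\]
Layer 1 acts only when $i=m$ and $J_t\le K$, and there are no other
contributions. Hence $y_i(t)=x_{\tau_t+a_i}$, with blocked values
replaced by $-1$, is a periodic run.

\medskip\noindent{\bf Step 5: the converse.} Given a periodic run, let
$\tau_{t+1}-\tau_t$ be $T+1$ for long rounds and $T$ otherwise.
Prescribe $s_k=1$ exactly at the clock times and at the times of active
cells. Let $x$ be the bounded solution of the first equation of
(\ref{rec}) for this $s$. The signs found in Steps 2 and 3 depend only
on the positions of earlier events. So $x_k>0$ at the clock times, and
$x_k<0$ at all times not of the form $\tau_t+a_i$.

By the calculation in Step 4, the values of $x$ at the active cells
solve the same linear contracting system as those of $y$. So they
agree. Then $x$ and $y$ also agree at the inactive cells, except at
blocked ones, where both are negative. Thus $s_k=[x_k>0]$, and $x$ is a
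periodic solution which vanishes only where $y$ does.

The two constructions are inverse to each other. A shift that preserves
$x$ must carry starts to starts, so (\ref{frames}) gives the stated
relation between the periods. \hfill$\Box$

\subsection{A network that reads the prescribed sequence}

Take $m=208$, which fixes $T$, and put
\begin{eqnarray*}
K=cT,\qquad \ell_0=(T+1)(K+1),\\
n_0=KT+W,\qquad N=T(\ell_0+1)+1.
\end{eqnarray*}
Every $p\ge N$ is uniquely $T\ell+r$ with $\ell>\ell_0$ and $1\le r\le T$.

\medskip\noindent{\bf The tapes.} Write each $J\in\{1,\dots,K\}$ as
$J=(e-1)T+r$, with $1\le e\le c$ and $1\le r\le T$. {\em Tape} $J$ is
the number $\omega_J=\sum_{i\ge1}d_i10^{-i}$ with digits
\begin{equation}
d_i=\left\{\begin{array}{ll}
4, & i=\ell_0-J-j(K+1)\;\;\mbox{for some}\;\;0\le j<r,\\
6, & i=\ell_0,\\
8, & i>\ell_0\;\;\mbox{and}\;\;\nu^*_{Ti+r}\ge e,\\
2, & \mbox{otherwise}.
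\end{array}\right.\label{tape}
\end{equation}
The first digit 4 is at a position of at least $K+2$. For $J>K$ we put
$\omega_J=\omega_1$. The digit 4 will request a long round, the digit 6
will load a tape from the table, and the digit 8 will permit a return
to the beginning.

\medskip\noindent{\bf The rule.} The network has six non-negative
registers $\xi=(w,z,u,w',z',u')$. The ratio $z/w$ holds the unread part
of the current tape and $u/w$ is a counter. The primed registers hold
the next tape and the next counter. In each round we test whether each
of
\begin{equation}
w,\quad 10z-3w,\quad 10z-5w,\quad 10z-7w,\quad 3w-2u\label{tests}
\end{equation}
is positive. Let $d=2,4,6,8$ according as $0,1,2,3$ of the middle three
are positive. For a small $\gamma>0$, the registers are replaced by
\begin{equation}
\xi\mapsto\gamma^2\max(\Lambda,0),\label{rule}
\end{equation}
taken componentwise, where $\Lambda$ is given in Table~\ref{tab}. The
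round is long if $d=4$ and $J_t>K$.

\begin{table}
\caption{\label{tab}The vector $\Lambda$ in (\ref{rule}). The first line
that applies is used.}
\begin{indented}
\item[]\begin{tabular}{|l|l|l|}\hline
Action & Condition & $\Lambda$\\ \hline\hline
reset & $w=0$ & $(1,1,1,1,1,1)$\\ \hline
load & $d=6$ & $(w,\;10z-6w,\;u/2,\;1,\;\omega_{J_t},\;2^{\ell_0})$\\ \hline
return & $d=8$ and $3w>2u$ & $(w',z',u',w',z',u')$\\ \hline
advance & otherwise & $(w,\;10z-dw,\;u/2,\;w',\;z',\;2u')$\\ \hline
\end{tabular}
\end{indented}
\end{table}

\medskip\noindent{\bf The cells.} For each of the 32 patterns $\pi$ of
outcomes of the five tests, Table~\ref{tab} defines an affine function
$\Lambda_\pi$ of $\xi$ and $\omega_{J_t}$. We use the following cells,
in this order.
\begin{enumerate}
\item Cell 4 has the value $\omega_{J_t}>0$. Here $b_4=\omega_1$ and
$\phi(J)=\omega_J-\omega_1$.
\item Five test cells have $\gamma$ times the values (\ref{tests}),
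computed from the registers of the previous round.
\item There are $32\times6$ gate cells, one for each $\pi$ and each
register. The value of a gate is the corresponding component of
$\gamma\Lambda_\pi$, minus the number of test cells whose activity
differs from $\pi$. This number is affine in the five activities, with
coefficients $\pm1$.
\item Each of six register cells has $\gamma$ times the sum of the
values of its active gates.
\item The last cell has the value $[10z>3w]-[10z>5w]-\frac12$, obtained
from the activities of two test cells.
\end{enumerate}
The last index is $3+1+5+192+6+1=208$, and all cells have the form
(\ref{net}). Every $\beta_{ij}$ has modulus at most $10\gamma$. For
small $\gamma$ the bounds of Proposition~\ref{prop:emb} are therefore
satisfied.

In the maximum norm, $\|\Lambda_\pi\|\le C_0(1+\|\xi\|)$ with $C_0$
depending only on $\ell_0$. In any periodic run, and in any periodic
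solution of (\ref{rule}), we thus have
\[
\sup\|\xi\|\le32\gamma^2C_0(1+\sup\|\xi\|).
\]
For small $\gamma$ this gives $\|\xi\|\le1$ and
$\gamma\|\Lambda_\pi\|<1$. All gates with the wrong pattern are then
strictly negative. The last cell, when not blocked, is active exactly
when $d=4$. Hence the periodic runs are exactly the periodic solutions
of the rule (\ref{rule}).

\subsection{Proof of Theorem~\ref{thm:inf}}

We determine all the periodic runs.

After a reset, $w$ and $w'$ are positive, and every action keeps both
positive. So no second reset can follow. A periodic run therefore has
no reset, and $w>0$ throughout. It contains a return, since otherwise
$w$ would be multiplied by $\gamma^2$ in every round. It also contains
a load, since otherwise $w'$ would be zero for the same reason, and a
return would give $w=0$.

Call the rounds after one return, up to and including the next, a {\em
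pass}. A load sets $z'/w'=\omega_J$ for some $J\in\{1,\dots,K\}$, and
the other actions preserve this ratio. So every pass begins with
$z/w=\omega_J$ for some $J$.

If $z/w$ has decimal digits in $\{2,4,6,8\}$ and the first is $d_1$,
then
\[
d_1+\frac29\le\frac{10z}{w}\le d_1+\frac89.
\]
So the three digit tests are non-zero and give $d=d_1$. The new ratio
$(10z-dw)/w$ has the remaining digits. Thus the $i$th round of the pass
reads the $i$th digit of tape $J$.

Let $J=(e-1)T+r$. The digits 4 are $K+1$ positions apart and begin
after position $K+1$. None of them is blocked, so the pass has exactly
$r$ long rounds. The last of these is at position $\ell_0-J$. At
position $\ell_0$ we therefore have $J_t=J$, and {\em the tape loads
itself}. There is no return before this position and no other load in
the pass. Hence all passes of the run use the same tape.

Suppose a pass ends at position $\ell$, so that $d_\ell=8$. Between the
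load and the return there are $\ell-\ell_0-1$ advances. The pass
therefore leaves
\begin{equation}
\xi=\gamma^{2(\ell-\ell_0+1)}
\left(1,\;\omega_J,\;2^{\ell-1},\;1,\;\omega_J,\;2^{\ell-1}\right).
\label{end}
\end{equation}
At position $i$ of the next pass, $u/w=2^{\ell-i}$. So $3w-2u$ is
non-zero, and it is positive exactly when $i\ge\ell$. The next pass
thus also ends at position $\ell$, and it restores (\ref{end}). The run
is determined by $(J,\ell)$ up to a shift. Its period is $\ell$,
because each pass contains one return.

Conversely, let tape $J$ have the digit 8 at position $\ell$. Starting
from (\ref{end}), the same calculation gives a run of period
$\ell$. Different pairs $(J,\ell)$ give different runs, since $J$ is
the value of $J_t$ at a load. In these runs all registers and all gates
with the correct pattern are positive, and no test is zero. So no cell
has the value zero.

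By Proposition~\ref{prop:emb} and Lemma~\ref{lem:rec} we obtain a map
(\ref{nf}) of dimension $n_0$, contracting with rate $\kappa$. It has
one orbit of period $T\ell+r$ for each such pair, and no other periodic
orbit. All these periods are at least $N$. By (\ref{tape}), the number
of orbits of period $p=T\ell+r\ge N$ is the number of
$e\in\{1,\dots,c\}$ with $\nu_p^*\ge e$. This number is $\nu_p^*$.
\hfill$\Box$

\medskip
Note that we have counted all periodic solutions of (\ref{rec}),
including those that might contain zeros. So the conclusion also holds
if the border is assigned to the left piece.

\subsection{Proof that the dimension must grow with $c$}

\begin{proposition}
If the conclusion of Theorem~\ref{thm:inf} holds for some $c$, $N$ and
$n_0$, then $c+1\le2^{3n_0+2}$.
\end{proposition}

\noindent{\em Proof.} By Proposition~\ref{prop:cond}, the numbers
$\nu_1,\dots,\nu_H$ of a contracting map are determined by the signs of
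the numerators and denominators in (\ref{cond}). These are at most
$(H+1)2^{H+1}$ polynomials of degree at most $H+1$. They involve
$3n_0+2$ variables, namely $\mu_1$, $\mu_2$ and the coefficients of
$\chi_1$, $\chi_2$ and $q$. For fixed $v$, any $s$ real polynomials of
degree at most $d$ in $v$ variables take $O((sd)^v)$ sign patterns,
zeros included \cite{W,PR}. Hence
\[
(c+1)^{H-N+1}\le2^{(3n_0+2)H+O(\log H)},
\]
and the claim follows as $H\to\infty$. \hfill$\Box$

\section{Example: A Five Dimensional Map with Periods 1 and 6 Only}

Take $n=5$ and ${\bf A}_1={\bf A}_2={\bf S}$, and compare
\[
{\bf C}=(1,0,0,0,0)^T\qquad\mbox{with}\qquad{\bf C}=(1,0,-1,0,1)^T.
\]
In both cases $\chi_1=\chi_2=\lambda^5$. The polynomial $q$ is
$\lambda^4$ in the first case and $\lambda^4-\lambda^2+1$ in the
second. These agree at $\lambda=\pm1$, so the two maps have identical
conditions for periods 1 and 2.

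Let $\mu_1=-1$ and $\mu_2=1$. The first map gives $x_k=\sigma_{k-1}$,
and its only periodic orbits are two fixed points. The second gives
\[
x_k=\sigma_{k-1}-\sigma_{k-3}+\sigma_{k-5}.
\]
This is never zero, and the weights are even modulo 6 if we put
$h_6=0$. The argument of Section~\ref{sec:energy} shows that all
periods divide 6. On $\mathbb{Z}/6\mathbb{Z}$ we must then solve
\[
\sigma_k={\rm sgn}(\sigma_{k-1}+\sigma_{k+1}-\sigma_{k+3}).
\]
If $\sigma_1=\sigma_3=\sigma_5$, all six signs are equal and we have a
fixed point. Otherwise, up to a shift and a change of sign,
$\sigma_1=\sigma_5=1$ and $\sigma_3=-1$. This forces $\sigma_0=1$ and
$\sigma_2=\sigma_4=-1$, and the remaining three equations then hold. So
the second map has two fixed points and one period-6 orbit, and no
other periodic orbit.

The period-6 orbit has the itinerary $222111$. For general $\mu_1$ and
$\mu_2$, equation (\ref{red}) gives
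\[
{\bf x}=(\mu_2,\;2\mu_2-\mu_1,\;\mu_2,\;\mu_1,\;2\mu_1-\mu_2,\;\mu_1)^T.
\]
Hence this orbit exists exactly when $\mu_1<0<\mu_2$. If $\mu_2>0$ is
kept fixed and $\mu_1$ is increased through zero, it disappears
together with the left fixed point.

\section{Conclusions}

We have extended the conditions of existence of periodic orbits in the
$n$-dimensional discontinuous normal form to every period, and have
shown how little these conditions constrain one another. Every finite
set is a set of periods, robustly so if it is not empty. In one fixed
dimension every set of sufficiently large integers is a set of periods,
and bounded numbers of orbits can be prescribed at the cost of a higher
dimension. All this happens with contracting pieces and stable
orbits. So when the dimension is unrestricted, no period forces or
excludes another, in contrast with the period adding and period
incrementing structures of one-dimensional maps.

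It should be noted that the two theorems do not cover infinite sets
that contain integers below $N$. We do not know whether all such sets
occur. The constants $n_0$ and $N$ given by our proof are enormous, and
the least possible dimension is unknown. Finally, the maps of
Theorem~\ref{thm:inf} have specially chosen coefficients and a
nilpotent ${\bf A}_1$, and no robustness is claimed for them.

\end{document}
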